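\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{CLASSIFICATION OF THE MASSLESS SECTORS AND\\
NONABELIAN GLOBAL CHIRAL SYMMETRIES OF\\
TWO-DIMENSIONAL MASSLESS SCHWINGER MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conformal field theories which occur as the massless sector of a
two-dimensional U(1)$^r$ gauge theory of massless Weyl fermions are determined
for every $r$. All rational toroidal theories occur, and a single photon
suffices to realise any pair of simply laced semisimple Lie algebras as the
exact nonabelian chiral symmetry.
\end{abstract}

\section{Introduction}
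\label{Sec1}

Gouba, Govaerts and Hounkonnou~\cite{GGH} obtained the
SU($N$)$\times$SU($N$) symmetry of the $N$ flavour massless Schwinger model from
vertex operators built on its $N-1$ massless bosons. These bosons form the level
one SU($N$) Wess--Zumino--Witten (WZW) model~\cite{GA}. Chiral charges and
several photons also lead to solvable models~\cite{HRSC,GL}, and the global
structure of the solution has recently received much
attention~\cite{DGY,MTZ,Sei,LS,CFHIL}. For example, two Dirac fermions of
coprime charges $m,n$ give a compact boson with $R^2=(m^2+n^2)/2$~\cite{MTZ},
and for general charges the massless spectrum is described by the lattice of
gauge invariant vertex operators~\cite{LS}. These works start from the charges
and compute the spectrum.

Here we solve the converse problem, which to our knowledge has remained open.
We give a necessary and sufficient condition for a conformal field theory to be
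the massless sector of a U(1)$^r$ model (Theorem~\ref{T1}). It has the following
consequences.
\begin{itemize}
\item The massless sectors are exactly the rational toroidal theories, bosonic
or fermionic. If the glue group of such a theory needs $\ell$ generators, the
least number of photons lies between $\ell$ and $\ell+3$, and both bounds are
attained.
\item This least number is found for the level one WZW model of every simple,
simply laced Lie algebra. It is one for SU($N$) and $E_8$, two for $E_6$ and
$E_7$, and four for Spin($8k$).
\item The nonabelian chiral symmetries are exactly the pairs of simply laced
semisimple Lie algebras, and each pair occurs with one photon (Theorem~\ref{T2}).
\end{itemize}
The symmetries are exact at every value of the gauge couplings, although they
need not be visible in the Lagrangian.

Our tools are the discriminant forms of Nikulin~\cite{Nik}, the neighbouring
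lattices of Kneser~\cite{Kne}, and strong approximation~\cite{OM}. With one
photon and a purely chiral massless sector, the lattice problem reduces to the
classical construction of unimodular lattices from Lorentzian null
vectors~\cite[Ch.~26]{CS}. The idea of changing a definite lattice within its
genus by adding counterpropagating modes also appears in the study of quantum
Hall edges~\cite{Cano}.

The plan is the following. Sections~\ref{Sec2} and~\ref{Sec3} recall the
solution of the model and its vertex operators in the form that we need, and we
claim no novelty for them. The necessary conditions are derived in
Sec.~\ref{Sec4}. In Sec.~\ref{Sec5}, charges are constructed for any theory
which meets these conditions. Section~\ref{Sec6} contains the classification,
its consequences and explicit examples. We close with some remarks in
Sec.~\ref{Sec7}.

\section{The Massless Schwinger Model with Arbitrary Charges}
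\label{Sec2}

\subsection{The classical formulation}
\label{Sec2.1}

Take $r\ge1$ compact U(1) gauge fields, collected in a vector $A_\mu$, and
$N_\pm$ complex Weyl fermions $\psi_\pm^j$ of each chirality. Space is a circle
of length $2\pi$ on which the fermions are antiperiodic. The Lagrangian density
is
\begin{equation}
\mathcal{L}=\frac12F_{01}^T(e^2)^{-1}F_{01}
+\sum_\pm\sum_{j=1}^{N_\pm}i\psi_\pm^{j\dagger}
\left[\partial_0\pm\partial_1+i\big(q_\pm(A_0\pm A_1)\big)^j\right]\psi_\pm^j ,
\end{equation}
where $e^2$ is a positive definite $r\times r$ matrix and $q_\pm$ are integer
$N_\pm\times r$ matrices. Cancellation of the gauge anomaly means that
\begin{equation}\label{anom}
q_+^Tq_+=q_-^Tq_-=:G .
\end{equation}
We allow $N_+\ne N_-$, and we require the gauge group to act faithfully.

Equip $\Lambda=\Z^{N_+}\oplus\Z^{N_-}$ with the form
$\langle\lambda,\mu\rangle=\lambda_+\cdot\mu_+-\lambda_-\cdot\mu_-$, and set
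\begin{equation}
Q=\{qk=(q_+k,q_-k):k\in\Z^r\}.
\end{equation}
By (\ref{anom}) the form vanishes on $Q$, that is, $Q$ is isotropic.
Faithfulness says that $Q$ has rank $r$ and is primitive, that is, $\Lambda/Q$
has no torsion. Conversely, any primitive isotropic $Q$ defines a model.

\subsection{Quantum formulation}
\label{Sec2.2}

After bosonisation, the fermionic states are generated from vectors
$|\lambda\rangle$, $\lambda\in\Lambda$, by oscillators with
$[\alpha^i_{\pm,m},\alpha^j_{\pm,n}]=m\delta^{ij}\delta_{m+n,0}$. The fermion
numbers are $\lambda_+$ and $-\lambda_-$. The charge density has modes
$\rho_n=q_+^T\alpha_{+,n}-q_-^T\alpha_{-,-n}$, which commute by (\ref{anom}).
Solving Gauss' law leaves the constant mode $a\in\R^r$ of $A_1$ and its conjugate
momentum $p$. The electric field and, up to a constant, the Hamiltonian are
\begin{gather}
\mathcal{E}(x)=\frac1{2\pi}\Big(p+\sum_{n\ne0}\frac{\rho_ne^{inx}}{in}\Big),
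\label{elec}\\
H=\frac{p^Te^2p}{4\pi}
+\sum_\pm\Big(\frac12|\lambda_\pm+q_\pm a|^2
+\sum_{n\ge1}\alpha_{\pm,-n}\cdot\alpha_{\pm,n}\Big)
+\sum_{n\ne0}\frac{\rho_{-n}^Te^2\rho_n}{4\pi n^2}.
\end{gather}
Physical states have zero total charge, so $\lambda\in Q^\perp\subset\Lambda$.
They are also invariant, up to fixed phases, under the large gauge
transformations $(\lambda,a)\mapsto(\lambda+qk,a-k)$.

Let $V_\pm\subset\R^{N_\pm}$ be orthogonal to the columns of $q_\pm$. Its
dimension is $c_\pm=N_\pm-r$. For $\lambda\in Q^\perp$ we have
\begin{equation}\label{split}
\lambda_\pm=\gamma_\pm+q_\pm t,\qquad\gamma_\pm\in V_\pm ,
\end{equation}
with the same $t=G^{-1}q_\pm^T\lambda_\pm$ for both signs. The vectors
$\gamma=(\gamma_+,\gamma_-)$ form a unimodular lattice
\begin{equation}
\Gamma\cong Q^\perp/Q,\qquad\Gamma\subset V_+\oplus V_- .
\end{equation}
The pair $(\gamma,\xi)\in\Gamma\times\R^r$, with $\xi=a+t$, labels the orbits of
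the large gauge transformations. The fixed phases do not affect $H$, which is
diagonal in $\lambda$, and the zero mode potential becomes
$\frac12\gamma_+^2+\frac12\gamma_-^2+\xi^TG\xi$.

The oscillators along $V_\pm$ do not appear in $\rho_n$. For the others, choose
a real basis in which $G=1$ and $e^2$ is diagonal, with entries $\pi\mu^2$. For
each entry and each $n\ge1$ there remain two canonical oscillators $u,u'$, with
Hamiltonian
\[
n(u^\dagger u+u'^\dagger u')+\frac{\mu^2}{2n}(u^\dagger+u')(u+u'^\dagger).
\]
Their normal frequencies are $\sqrt{n^2+\mu^2}$. The Bogoliubov angles are
$O(n^{-2})$, so the diagonalisation is unitarily implemented. The mode $\xi$ has
frequency $\mu$. With the vacuum energy subtracted, the physical Hilbert space,
energy and momentum are therefore
\begin{equation}\label{fact}
\mathcal{H}=\mathcal{H}_\Gamma\otimes\mathcal{F},\qquad
H=L_0^++L_0^-+H_{\mathcal F},\qquad P=L_0^+-L_0^-+P_{\mathcal F}.
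\end{equation}
Here $\mathcal F$ is the Fock space of $r$ free bosons whose squared masses are
the eigenvalues of $e^2G/\pi$. The space $\mathcal H_\Gamma$ is generated from
the states $|\gamma\rangle$ by the oscillators along $V_\pm$, and $L_0^\pm$ is
$\frac12\gamma_\pm^2$ plus the oscillator level. We call $\mathcal H_\Gamma$ the
\emph{massless sector}.

\section{Chiral Symmetries}
\label{Sec3}

\subsection{Vertex operators}
\label{Sec3.1}

Set $\Gamma_\pm=\Gamma\cap V_\pm$. We describe the $+$ chirality and drop this
index from the oscillators. For $\gamma\in\Gamma_+$ define
\begin{equation}
Y^\gamma(z)=\epsilon_\gamma\,z^{\gamma\cdot\alpha_0}
\exp\Big(\sum_{n\ge1}\frac{\gamma\cdot\alpha_{-n}}{n}z^n\Big)
\exp\Big(-\sum_{n\ge1}\frac{\gamma\cdot\alpha_{n}}{n}z^{-n}\Big).
\end{equation}
The operator $\alpha_0$ measures the $V_+$ component of the lattice label.
The operator $\epsilon_\gamma$ shifts this label by $\gamma$ at fixed $\xi$, and
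includes the Klein sign. Thus $Y^\gamma$ acts on $\mathcal H_\Gamma$ alone.

Let $\lambda\in Q^\perp$ represent $\gamma$, and let $\mathcal O_\lambda$ be the
gauge invariant fermion monomial which bosonises to the vertex operator of
$\lambda$. Inserting (\ref{split}) in its exponent and comparing with
(\ref{elec}) gives, up to normalisation,
\begin{equation}\label{dress}
\mathcal O_\lambda(x)=Y^\gamma(e^{-ix})\,
:\!e^{-2\pi i\,t\cdot\mathcal E(x)}\!:\,.
\end{equation}
Hence $Y^\gamma$ is a local field of the gauge theory. It is the leading term in
the operator product of $\mathcal O_\lambda$ with
$:\!e^{2\pi i\,t\cdot\mathcal E}\!:$.

\subsection{The Kac--Moody algebra}
\label{Sec3.2}

The vectors of norm $2$ in $\Gamma_+$, called roots, form a simply laced root
system. For a root write $Y^\gamma(z)=\sum_nE_n^\gamma z^{-n-1}$. By the
Frenkel--Kac--Segal construction~\cite{FKS}, the operators $E_n^\gamma$ and
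$v\cdot\alpha_n$, $v\in V_+$, span with the identity the level one affine algebra
of a reductive Lie algebra $\g_+$. This Lie algebra has Cartan subalgebra $V_+$
and the root system just described. The other chirality gives a commuting algebra
$\g_-$. By (\ref{fact}), $\g_+\oplus\g_-$ commutes with $H$ and $P$ for every
$e^2$.

No chiral current has been missed. A chiral field creates from the vacuum only
states with $H=P$, or only states with $H=-P$. Since
$H_{\mathcal F}>|P_{\mathcal F}|$ away from the vacuum of $\mathcal F$, the
states with $H=P$ are precisely those built on $\Gamma_+$ with oscillators along
$V_+$. Those with $H=P=1$ are spanned by $v\cdot\alpha_{-1}|0\rangle$ and by the
states $|\gamma\rangle$ with $\gamma^2=2$, and so form one copy of $\g_+$.

The action on particle states, raised in Ref.~\cite{GGH}, can be read off as
well. The massive bosons are singlets. For a massless boson,
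$E_0^\gamma\,v\cdot\alpha_{-n}|0\rangle=-(v\cdot\gamma)E^\gamma_{-n}|0\rangle$.
The one-boson states are thus the zero weight vectors of an adjoint multiplet,
whose other members carry a nonzero lattice label.

\section{Necessary Conditions}
\label{Sec4}

\subsection{Lattices}
\label{Sec4.1}

A \emph{toroidal theory} is given by a unimodular lattice $\Gamma$ spanning a sum
$V_+\oplus V_-$ of Euclidean spaces of dimensions $c_\pm$, with the form
$\gamma_+^2-\gamma_-^2$. It is bosonic if $\Gamma$ is even and fermionic
otherwise. Two such lattices are identified when they differ by
O($V_+$)$\times$O($V_-$). The conformal field theory determines $\Gamma$ in this
sense, since $\Gamma$ is its set of weights under $V_+\oplus V_-$ and all Cartan
subalgebras of the compact algebra $\g_+\oplus\g_-$ are conjugate. The theory is
\emph{rational} if $\Gamma_\pm$ spans $V_\pm$.

For a nondegenerate integral lattice $X$ with dual $X^*$, the discriminant form
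is $b_X(x,y)=x\cdot y$ mod $1$ on $X^*/X$. If $X$ is even, $x^2$ mod $2$ defines
in addition a discriminant quadratic form. We write $X(-1)$ for $X$ with the
opposite form, $X_p$ for $X\otimes\Z_p$, and $\langle K\rangle$ for the rank one
lattice generated by a vector of norm $K$. The following results will be used.

\begin{itemize}
\item[(F1)] \cite[\S\S1.5, 1.6]{Nik} Let $X,Y$ be nondegenerate sublattices of a
unimodular lattice $L$, each the orthogonal complement of the other. Projection
gives isomorphisms $X^*/X\cong L/(X\oplus Y)\cong Y^*/Y$ which carry $b_X$ to
$-b_Y$. Conversely, the graph of any isomorphism carrying $b_X$ to $-b_Y$
defines a unimodular lattice in which $X$ and $Y$ are primitive. It is even if
$X,Y$ are even and the quadratic forms are also opposite.
\item[(F2)] \cite[Cor.~1.10.2]{Nik} A nondegenerate finite quadratic form on a
group with at most $\ell$ generators is the discriminant quadratic form of an
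even positive definite lattice of rank $n$, provided that $n>\ell$ and $n$ is
congruent mod $8$ to the signature of the form.
\item[(F3)] \cite[\S\S102, 106]{OM} The odd positive definite unimodular lattices
of rank $N\ge3$ form one spinor genus. That is, for such a lattice $L$ there are
a lattice $L'\cong\Z^N$ in $L\otimes\Q$ and rotations $g_p$ of $L\otimes\Q_p$, of
trivial spinor norm and almost all equal to $1$, with $g_pL_p=L'_p$ for every
prime $p$.
\item[(F4)] \cite[104:4]{OM} Let $T$ be an indefinite lattice of rank at least
$3$. For $p$ in a finite set $\Sigma$ of primes, let $g_p$ be a rotation of
$T\otimes\Q_p$ of trivial spinor norm. Then some rotation of $T\otimes\Q$ is
arbitrarily close to $g_p$ for all $p\in\Sigma$ and preserves $T_p$ for all
$p\notin\Sigma$.
\end{itemize}
We also use that a positive definite unimodular lattice of rank $N\le7$ is
$\Z^N$, and that an even one has rank divisible by $8$~\cite{Kne,CS}.

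The \emph{glue group} of a rational theory is
\begin{equation}
A=\Gamma/(\Gamma_+\oplus\Gamma_-),\qquad
b([\gamma],[\delta])=\gamma_+\cdot\delta_+=\gamma_-\cdot\delta_-\bmod 1 .
\end{equation}
By (F1), $(A,b)$ is isomorphic to the discriminant form of $\Gamma_+$ and to that
of $\Gamma_-$. This description of rational toroidal theories is standard; see,
for instance, Ref.~\cite{HLOY}.

\subsection{The glue group of a model}
\label{Sec4.2}

It is useful to enlarge the class of models temporarily. A \emph{presentation} of
rank $r$ is a triple $(L_+,L_-,Q)$, where $L_\pm$ are positive definite
unimodular lattices and $Q$ is a primitive isotropic sublattice of rank $r$ in
$\Lambda=L_+\oplus L_-(-1)$. It defines $V_\pm$ and $\Gamma$ as in
Sec.~\ref{Sec2.2}. The Schwinger models are the presentations with
$L_\pm\cong\Z^{N_\pm}$. The presented theory is always rational, because
$L_\pm\cap V_\pm$ spans $V_\pm$ and is contained in $\Gamma_\pm$.

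For $t\in Q\otimes\Q$, let $t_\pm$ be its components in $L_\pm\otimes\Q$. We give
$Q\otimes\Q$ the positive definite form $t^2=t_+^2=t_-^2$, and introduce the
lattices
\begin{equation}\label{S}
S_\pm=\{t:t_\pm\in L_\pm\},\qquad S=S_++(S_-\cap S_+^*).
\end{equation}
Both $S_\pm$ are integral, and so $S$ is integral too. Its rank is $r$.

\begin{lemma}\label{L1}
Embed $S$ in $L_+\otimes\Q$ by $t\mapsto t_+$, and put
\begin{equation}\label{Ltilde}
M=\{n\in L_+:n\cdot S\subset\Z\},\qquad\tilde L=M+S .
\end{equation}
Then $\tilde L$ is unimodular, $S$ is primitive in it, and the orthogonal
complement of $S$ is $\Gamma_+$. In particular $b_S\cong-b$.
\end{lemma}

\begin{proof}
Since $M=(L_++S)^*$, the dual $\tilde L^*$ consists of the vectors $n+s$, with
$n\in L_+$ and $s\in S$, that pair integrally with $S$. As $S$ is integral, this
condition means $n\in M$. Hence $\tilde L^*=\tilde L$. A vector of $M$ in the
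span of $S$ lies in $S_+\subset S$, so $S$ is primitive.

By (\ref{split}), a vector $v\in V_+$ lies in $\Gamma_+$ exactly when
$v+t_+\in L_+$ for some $t\in S_-$. Pairing with $S_+$ shows that such a $t$ lies
in $S_+^*$. Elements of $S_+$ may be added to $t$ freely, so an equivalent
condition is that $v+t_+\in L_+$ for some $t\in S$. In that case $v+t_+\in M$,
because $(v+t_+)\cdot S=t\cdot S$. Therefore $\Gamma_+=\tilde L\cap V_+$, and
(F1) gives the last claim.
\end{proof}

\subsection{One photon}
\label{Sec4.3}

Consider a Schwinger model with $r=1$, and let $d_\pm$ be the greatest common
divisor of the entries of $q_\pm$. The numbers $d_\pm$ are coprime and
$d_\pm^2$ divides $G$. Since $S_\pm=\Z q/d_\pm$, we find
\begin{equation}\label{K}
S=\Z\frac{q}{d_+d_-}\cong\langle K\rangle,\qquad
|A|=K=\frac{G}{(d_+d_-)^2}.
\end{equation}

The lattice $\Gamma$ is even if and only if all charges are odd. Indeed,
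$\lambda\mapsto\langle\lambda,\lambda\rangle$ mod $2$ is the sum of the entries
of $\lambda$, a nonzero homomorphism on $\Lambda$. The map
$\lambda\mapsto\langle\lambda,q\rangle$ identifies $\Lambda/Q^\perp$ with $\Z$.
So the first map vanishes on $Q^\perp$ exactly when it equals the second one
mod $2$, which means that every entry of $q$ is odd.

Odd squares are $1$ mod $8$, so in this case $K\equiv G\equiv N_+$ mod $8$. We
conclude that for one photon,
\begin{equation}\label{mod8}
\Gamma\ \text{even}\quad\Longrightarrow\quad|A|\equiv c_++1\pmod 8 .
\end{equation}

\section{Construction of the Charges}
\label{Sec5}

Now let $\Gamma$ be any rational toroidal theory. Let $S$ be a positive definite
integral lattice of rank $r\ge1$, with an isomorphism $\phi:A\to S^*/S$ carrying
$b$ to $-b_S$. If $r=1$, assume (\ref{mod8}) as well. We construct a
U(1)$^r$ model with massless sector $\Gamma$ in three steps.

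\subsection{A first presentation}
\label{Sec5.1}

Glue the same lattice $S$ to both chiralities:
\begin{equation}\label{glue}
L_\pm=\{(\gamma_\pm,t):\gamma\in\Gamma,\ t\in S^*,\ t+S=\phi([\gamma])\}.
\end{equation}
By (F1), these lattices are unimodular and contain $S$ primitively. Let $Q$ be
the diagonal copy of $S$ in $L_+\oplus L_-(-1)$. It is primitive and isotropic.

A vector with components $(\gamma_+,t)\in L_+$ and $(\delta_-,t')\in L_-$ is
orthogonal to $Q$ exactly when $t=t'$. This forces $[\gamma]=[\delta]$, and
hence $(\gamma_+,\delta_-)\in\Gamma$. Every element of $\Gamma$ is obtained in
this way. Thus $(L_+,L_-,Q)$ presents $\Gamma$.

It remains to replace $L_\pm$ by $\Z^{N_\pm}$ without changing $\Gamma$ or the
rank of $Q$.

\subsection{Parity compensation}
\label{Sec5.2}

We first make both lattices odd. The next lemma, like the one after it, also
holds with the chiralities exchanged.

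\begin{lemma}\label{L2}
Let $(L_+,L_-,Q)$ present $\Gamma$. Suppose that $L_+$ is even and that
$s_+\notin2L_+$ for some $s\in Q$. Then $\Gamma$ has a presentation
$(L_+',L_-,Q')$ with $L_+'$ odd and $Q'$ of index two in $Q$.
\end{lemma}

\begin{proof}
By unimodularity there are vectors $y\in L_+$ with $y\cdot s_+$ odd. Suppose that
$y^2/2$ were odd for all of them. Take $u,u'\in L_+$ with $u\cdot s_+$ and
$u'\cdot s_+$ even. Comparing the norms of $y$, $y+u$, $y+u'$ and $y+u+u'$ shows
that $u\cdot u'$ is even. The nondegenerate form on $L_+/2L_+$ would then vanish
on a hyperplane, which is impossible in dimension at least $8$. So we may choose
$y$ with $y\cdot s_+$ odd and $4\mid y^2$. Replacing $y$ by $y+2s_+$ if
necessary, we obtain $y^2\equiv4$ mod $8$.

Form the Kneser neighbour
\[
L_0=\{n\in L_+:n\cdot y\ \text{even}\},\qquad L_+'=L_0+\Z\,y/2 .
\]
It is integral, and $L_0$ has index two in both $L_+$ and $L_+'$. Hence $L'_+$ is
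unimodular. It is odd because $y/2$ has odd norm.

Put $\Lambda_0=L_0\oplus L_-(-1)$ and $\Lambda'=L_+'\oplus L_-(-1)$. A vector of
$\Lambda'\setminus\Lambda_0$ has a nonintegral product with $s$. So all vectors
of $\Lambda'$ orthogonal to $Q$ lie in $\Lambda_0$. On the other hand, a vector
of $\Lambda\setminus\Lambda_0$ orthogonal to $Q$ is moved into $\Lambda_0$ by
adding $s$, which does not change its projection on $V_+\oplus V_-$. Thus
$\Lambda$ and $\Lambda'$ give the same $\Gamma$. Finally,
$Q'=\Lambda'\cap(Q\otimes\Q)=\Lambda_0\cap Q$ has index two in $Q$.
\end{proof}

We apply this to the presentation (\ref{glue}). Since $S$ is primitive in both
$L_\pm$, every $s\in Q\setminus2Q$ satisfies $s_\pm\notin2L_\pm$. If both
lattices are odd there is nothing to do. Three cases remain.

\emph{Exactly one lattice is even.} One application of Lemma~\ref{L2} suffices.

\emph{Both are even and $r\ge2$.} Apply Lemma~\ref{L2} to $L_+$. Since
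$[Q:2Q]=2^r>2$, the lattice $Q'$ contains some $s\notin2Q$. This $s$ allows the
lemma to be applied to $L_-$.

\emph{Both are even and $r=1$.} Then $\Gamma$ is even, and $L_+$ has rank
$c_++1\equiv0$ mod $8$. Write $S=\Z f$ with $f^2=K=|A|$. By (\ref{mod8}), $8$
divides $K$. The integer $u=1+K/2$ therefore satisfies
\[
u^2\equiv1+K\pmod{2K}.
\]
In particular $u\phi$ is also an isomorphism carrying $b$ to $-b_S$, and we use
it in (\ref{glue}) in place of $\phi$. If $\phi([\gamma])=f/K+S$, the new lattices
contain $(\gamma_\pm,uf/K)$, whereas the old ones contained $(\gamma_\pm,f/K)$.
The norms differ by the odd integer $(u^2-1)/K$, so both new lattices are odd.

In every case $\Gamma$ has a presentation of rank $r$ with $L_+$ and $L_-$ odd.

\subsection{Return to free fermions}
\label{Sec5.3}

\begin{lemma}\label{L3}
Let $(L_+,L_-,Q)$ present $\Gamma$, with $L_+$ odd of rank $N_+$. Then $\Gamma$
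has a presentation $(\Z^{N_+},L_-,Q')$ of the same rank.
\end{lemma}

\begin{proof}
For $N_+\le2$ we already have $L_+\cong\Z^{N_+}$. Otherwise take
$L_+'\cong\Z^{N_+}$ and rotations $g_p$ as in (F3). Embed the lattice $S_-$ of
(\ref{S}) in $L_-$, and consider
\[
T=L_+\oplus S_-(-1)\subset\Lambda .
\]
It is indefinite, it contains $Q$, and its orthogonal complement in
$\Lambda\otimes\R$ is $V_-$. Extend each $g_p$ by the identity on
$L_-\otimes\Q_p$. Its restriction to $T\otimes\Q_p$ still has trivial spinor
norm.

Let $\Sigma$ consist of the primes which divide $\det S_-$ or have $g_p\ne1$.
Choose a rotation $\sigma$ of $T\otimes\Q$ by (F4), and extend it by the identity
on $V_-$. For $p\notin\Sigma$, the lattice $T_p$ is unimodular and is therefore
an orthogonal summand of $\Lambda_p$. Hence
$\sigma\Lambda_p=\Lambda_p=g_p\Lambda_p$. For $p\in\Sigma$, the stabiliser of
$\Lambda_p$ is open, so a close enough approximation also gives
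$\sigma\Lambda_p=g_p\Lambda_p$. A lattice is determined by its completions, and
so
\[
\sigma\Lambda=L_+'\oplus L_-(-1).
\]

The sublattice $Q'=\sigma Q$ is primitive and isotropic in $\sigma\Lambda$, and
it is orthogonal to $V_-$. The space $V_-'$ of the presentation $(L'_+,L_-,Q')$
thus contains $V_-$, and equals it by counting dimensions. Now $\sigma$ induces
an isometry $Q^\perp/Q\to Q'^\perp/Q'$ which is the identity on $V_-$. It must
map the orthogonal complement $V_+$ onto $V_+'$. The two presentations therefore
define the same theory.
\end{proof}

The lemma leaves the lattice of the other chirality unchanged. Applying it first
to $L_+$ and then to $L_-$ yields a presentation
$(\Z^{N_+},\Z^{N_-},Q)$ of $\Gamma$. A basis of $Q$ gives the columns of the
required charge matrices.

\section{Nonabelian Global Chiral Symmetries}
\label{Sec6}

\subsection{The massless sectors}
\label{Sec6.1}

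Sections~\ref{Sec4} and~\ref{Sec5} prove the two directions of our main result.

\begin{theorem}\label{T1}
Let $r\ge1$. A conformal field theory is the massless sector of a
{\rm U(1)}$^r$ Schwinger model if and only if the following conditions hold.
\begin{itemize}
\item[(a)] It is a rational toroidal theory $\Gamma$.
\item[(b)] Its glue group $(A,b)$ satisfies $-b\cong b_S$ for some positive
definite integral lattice $S$ of rank $r$.
\item[(c)] If $r=1$ and $\Gamma$ is even, then $|A|\equiv c_++1$ mod $8$.
\end{itemize}
The model then has $N_\pm=c_\pm+r$ Weyl fermions.
\end{theorem}

Condition (b) is a finite check, as there are finitely many positive definite
lattices of rank $r$ and determinant $|A|$. For $r=1$ it says that $A$ is cyclic,
of order $K$ say, with a generator $g$ such that $b(g,g)=-1/K$.

\subsection{The number of photons}
\label{Sec6.2}

Let $r(\Gamma)\ge1$ be the least number of photons that realises $\Gamma$. It
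also gives the least number of fermions. Every larger $r$ is possible, since $S$
may be replaced by $S\oplus\Z$.

\begin{corollary}\label{C1}
Every rational toroidal theory is the massless sector of a Schwinger model. If
$\ell$ is the least number of generators of its glue group, then
$\ell\le r(\Gamma)\le\ell+3$.
\end{corollary}

\begin{proof}
The lower bound holds because $S^*/S$ is generated by $r$ elements.

For the upper bound, note that $v\mapsto v^2$ mod $2$ is a linear form on
$\Gamma_+/2\Gamma_+$ which vanishes on the radical of the bilinear form. So there
is $w\in\Gamma_+$ with $w\cdot v\equiv v^2$ mod $2$ for all $v\in\Gamma_+$. Then
$\theta(x)=-(x^2+w\cdot x)$ mod $2$ is a well defined quadratic form on
$\Gamma_+^*/\Gamma_+$, with bilinear form $-b$.

Let $\theta_k$ be the discriminant quadratic form of the root lattice $D_k$,
which has signature $k$ mod $8$ and at most two generators. Choose $k\ge4$ so
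that $\theta\oplus\theta_k$ has signature $\ell+3$ mod $8$. By (F2), it is the
discriminant quadratic form of an even positive definite lattice $S_0$ of rank
$\ell+3$. The subgroup $\Z^k/D_k$ of $D_k^*/D_k$ is its own orthogonal complement
for the bilinear form. Adjoining it to $S_0$ gives an integral lattice $S$ with
$b_S\cong-b$. Condition (c) is empty because $\ell+3>1$.
\end{proof}

\begin{corollary}\label{C2}
Let $\Gamma$ be rational with $c_+=c_-=1$, so that
$\Gamma_\pm\cong\langle K\rangle$ for some $K$. Then $r(\Gamma)+1$ is the least
$n\ge2$ such that $K$ is the norm of a primitive vector of $\Z^n$. In particular
$r(\Gamma)=4=\ell+3$ whenever $8$ divides $K$.
\end{corollary}

\begin{proof}
We know that $r(\Gamma)\le4$. For $r\le4$, condition (b) says by (F1) that
$\langle K\rangle$ embeds primitively in a positive definite unimodular lattice
of rank $r+1$, which is $\Z^{r+1}$. Condition (c) follows, because an even sum of
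two coprime squares is $2$ mod $8$. Finally, a sum of at most four squares, not
all even, is never divisible by $8$.
\end{proof}

The case $n=2$ recovers the radii of Ref.~\cite{MTZ}, and the corollary shows
that chiral charges give no others with one photon.

The level one WZW model of a simply laced algebra with root lattice $R$ is the
even theory $\Gamma=\{(x,y)\in R^*\oplus R^*:x-y\in R\}$, for which $b=b_R$.

\begin{corollary}\label{C3}
For the level one WZW models, the least number of photons is as follows, where
$n\ge4$.
\[
\begin{array}{l|c}
\text{Lie algebra}&r(\Gamma)\\ \hline
su(N),\quad e_8,\quad so(2n)\ \text{with}\ n\equiv3\bmod8&1\\
e_6,\quad e_7,\quad so(2n)\ \text{with}\ n\equiv2,6,7\bmod8&2\\
so(2n)\ \text{with}\ n\equiv1\bmod4&3\\
so(2n)\ \text{with}\ n\equiv0\bmod4&4
\end{array}
\]
\end{corollary}

\begin{proof}
For $su(N)$ take $S=\langle N\rangle$, and for $e_8$ take $S=\Z$. Condition (c)
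holds in both cases. For $e_6$, both generators of $A=\Z/3$ have $b(g,g)=1/3$.
This excludes $r=1$, while $S=A_2$ works. For $e_7$ we have $|A|=2$ and
$c_++1=8$, so (c) excludes $r=1$, while $S=\Z\oplus\langle2\rangle$ works.

For $so(2n)$ we need $\det S=4$. Up to summands $\Z$, the lattices of determinant
$4$ and rank at most $3$ are $\langle4\rangle$, $\langle2\rangle\oplus\langle2\rangle$
and $A_3$~\cite[Ch.~15]{CS}. The spinor classes of $D_n$ have norm $n/4$ mod $1$.
Comparing forms, these three lattices satisfy (b) exactly when $n\equiv3$, $2$
and $1$ mod $4$, respectively. For $n\equiv0$ mod $4$, the lattice $D_4$
satisfies (b). For $S=\langle4\rangle$, condition (c) requires $n\equiv3$ mod
$8$. When $n\equiv7$ mod $8$ we use $\Z\oplus\langle4\rangle$ instead.
\end{proof}

\subsection{The symmetry algebras}
\label{Sec6.3}

By Sec.~\ref{Sec3.2}, the semisimple part of $\g_\pm$ is always simply laced and
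at level one. There is no other restriction, even for a single photon.

\begin{theorem}\label{T2}
Let $\mathfrak s_+$ and $\mathfrak s_-$ be simply laced semisimple Lie algebras
of rank at most $n$, and let $k$ be an integer with $8k>2n$. There is a
{\rm U(1)} Schwinger model with $N_+=N_-=8k+1$ and all charges odd, in which the
semisimple part of $\g_\pm$ is exactly $\mathfrak s_\pm$.
\end{theorem}

\begin{proof}
Let $R_\pm$ be the root lattice of $\mathfrak s_\pm$. By (F2) there is an even
positive definite lattice $C_\pm$, of rank $8k-\operatorname{rank}R_\pm>n$, whose
discriminant quadratic form is opposite to that of $R_\pm$. By (F1), $R_\pm$ and
$C_\pm$ glue to an even unimodular lattice $B_\pm$ in which both are primitive.

Each of the finitely many roots of $B_\pm$ outside $R_\pm$ has a nonzero
projection on $C_\pm\otimes\Q$. We can therefore choose a primitive
$u_\pm\in C_\pm$ which is orthogonal to none of them. Put
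\[
m=\tfrac12(u_-^2-u_+^2)\in\Z,\qquad L_\pm=B_\pm\oplus\Z,\qquad
x_\pm=(2u_\pm,\,2m\pm1)\in L_\pm .
\]
The vectors $x_\pm$ are primitive, and $x_+^2-x_-^2=4(u_+^2-u_-^2)+8m=0$. Thus
$x=(x_+,x_-)$ generates the sublattice $Q$ of a presentation of rank one.

Here $S_+=S_-=Q$, so $\Gamma_\pm$ is the orthogonal complement of $x_\pm$ in
$L_\pm$ by Lemma~\ref{L1}. All vectors of norm $2$ in $L_\pm$ lie in $B_\pm$. By
the choice of $u_\pm$, the roots of $\Gamma_\pm$ are exactly those of $R_\pm$.
Both $L_\pm$ are odd, so Lemma~\ref{L3}, applied twice, gives a Schwinger model
with the same $\Gamma$. Finally,
$\langle\lambda,\lambda\rangle\equiv\langle\lambda,x\rangle$ mod $2$ on
$\Lambda$. Hence $\Gamma$ is even, and the charges are odd by Sec.~\ref{Sec4.3}.
\end{proof}

\subsection{Examples}
\label{Sec6.4}

Exponents denote repeated entries, and $\mathbf e_i$ are the unit vectors.

If $r=1$ and $d_-=1$, then $\Gamma_+=\Z^{N_+}\cap V_+$ and all currents of $\g_+$
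are fermion bilinears. For $q_\pm=(1^N)$ this gives the algebra
$su(N)\oplus su(N)$ of Ref.~\cite{GGH}, and shows that it is the whole chiral
symmetry algebra.

For $q_+=(1^9)$ and $q_-=(3)$, the Lagrangian displays only the $72$ roots of
$su(9)$. The vectors $\lambda=\pm(\mathbf e_i+\mathbf e_j+\mathbf e_k;1)$, with
$i<j<k$ and $t=\pm1/3$, provide $168$ more. Hence $\Gamma_+=E_8$, a classical
description of this lattice~\cite[Ch.~26]{CS}. By (\ref{dress}), the additional
conserved currents are
\[
\psi_+^{i\dagger}\psi_+^{j\dagger}\psi_+^{k\dagger}\psi_-\,
e^{2\pi i\mathcal E/3}
\]
and their conjugates. Similarly, $q_+=(1^8)$ and $q_-=(2,2)$ give $56+70$ roots,
the latter from
$\lambda=(\mathbf e_i+\mathbf e_j+\mathbf e_k+\mathbf e_l;1,1)$. The symmetry is
then $e_7\oplus su(2)$.

The three exceptional WZW models are realised with the least number of photons
by the following charges. For two photons, each pair is the charge of one
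fermion.
\[
\begin{array}{c|l|l}
 &q_+&q_-\\ \hline
E_8&(5^9)&(9^2,3^7)\\
E_7&(1,3),\ (1,-3),\ (1,0)^7&(1,2)^3,\ (1,-1)^6\\
E_6&(1,-2)^2,\ (1,0)^6&(-2,1)^2,\ (0,1)^6
\end{array}
\]
In the first line $G=225$, $d_+=5$ and $d_-=3$, so $K=1$ by (\ref{K}). All
charges are odd, so $\Gamma_\pm$ are even unimodular of rank $8$ and equal $E_8$.

For the other two lines we use Lemma~\ref{L1} for each chirality. In the second
line, $S=(\frac13\Z)^2\cong\Z\oplus\langle2\rangle$. The lattice $\tilde L$ is
generated by $\frac13(1^9)$ and the vectors of $\Z^9$ whose sum is divisible by
$3$. This is the lattice $\tilde L=\Z\oplus E_8$ of the model $(1^9;3)$, so
$\Gamma_\pm=E_7$. In the third line, $S=(\frac12\Z)^2\cong A_2$ and
$\tilde L=D_8+\Z\,\frac12(1^8)=E_8$, so $\Gamma_\pm=E_6$. In both cases the
gluing of $\Gamma_+$ to $\Gamma_-$ is unique up to a sign, and $\Gamma$ is the WZW
lattice.

\section{Concluding remarks}
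\label{Sec7}

We have determined all massless sectors and all nonabelian chiral symmetry
algebras of Schwinger models with a connected abelian gauge group. The $N$
flavour model of Ref.~\cite{GGH} is the case $S=\langle N\rangle$,
$\Gamma_\pm=A_{N-1}$ of Theorem~\ref{T1}. Our statements concern the local fields
and the antiperiodic Hilbert space. We have not followed the invertible phases
which distinguish fermionic theories with other spin structures.

Strong approximation, as used in Lemma~\ref{L3}, gives no bound on the size of
the charges. It would be interesting to find the smallest charges which realise
a given theory, and to extend the classification to disconnected or nonabelian
gauge groups.

\end{document}
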